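# The $L^3$-based strong Onsager theorem for helicity, with subcritical forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak solutions of the three-dimensional Euler equations with more than $2/3$ of a derivative in $L^3$ obey the helicity balance. We show that this exponent is sharp for forces that are too regular to create an anomaly of their own. For every $\beta\in(1/2,2/3)$ we construct a solution in $C^0_tB^\beta_{3,\infty}$ which satisfies the local energy equality, obeys a local helicity inequality, and dissipates helicity. A second solution lies in $L^\infty_tH^{1/2}\cap L^3_tC^{2/3-}$ and has a force arbitrarily small in $L^1_tH^{1/2}$. It is an inviscid limit with anomalous dissipation of helicity and none of energy. Without a force, we show that the coarse-grained helicity need not be conserved in $C^{1/2-}$.

## 1 Introduction

This paper concerns the Euler equations
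$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=f,\qquad \operatorname{div}u=0 \tag{1.1}$$
on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. We give the torus total measure one and write $\langle\cdot,\cdot\rangle$ for the corresponding pairing. Let $\omega=\operatorname{curl}u$ and $h=u\cdot\omega$. Smooth solutions satisfy the *local helicity equality*
$$\partial_th+\operatorname{div}\Big(hu+\big(p-\tfrac12|u|^2\big)\omega+u\times f\Big)=2f\cdot\omega. \tag{1.2}$$
Hence the helicity $H(u)=\langle u,\omega\rangle$ obeys
$$H(u(t_2))-H(u(t_1))=2\int_{t_1}^{t_2}\langle f,\omega\rangle\,dt. \tag{1.3}$$

For rough fields these expressions are defined through the standard duality bounds
$$|\langle F,\operatorname{curl}G\rangle|\lesssim\|F\|_{H^{1/2}}\|G\|_{H^{1/2}},\qquad |\langle F,\operatorname{curl}G\rangle|\lesssim\|F\|_{B^\gamma_{3/2,\infty}}\|G\|_{B^\beta_{3,\infty}}\quad(\beta+\gamma>1). \tag{1.4}$$
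Every divergence-free field solves (1.1) for some $f$, so the force must be restricted. We call it **subcritical** if one of the following holds:

- **(F1)** $u\in L^3_tB^\beta_{3,\infty}$ and $f\in L^{3/2}_tB^\gamma_{3/2,\infty}$, where $\beta,\gamma\in(0,1)$ and $\beta+\gamma>1$;
- **(F2)** $u\in L^\infty_tH^{1/2}$ and $f\in L^1_tH^{1/2}$.

In either case the helicity injected above frequency $\lambda$ tends to zero as $\lambda\to\infty$. Any failure of (1.3) is then due to the nonlinear flux; see (A.1). Condition (F2) is the counterpart for helicity of the condition $f\in L^1_tL^2$ for energy.

Suppose that (F1) holds with $\beta>1/2$ and that $p\in L^{3/2}_tB^\beta_{3/2,\infty}$. The *helicity defect* $D_H$ is the right side of (1.2) minus the left side:
$$D_H(\varphi)=\int\Big(\big\langle u\,\partial_t\varphi+u\,(u\cdot\nabla\varphi)+(p-\tfrac12|u|^2)\nabla\varphi+2\varphi f,\ \omega\big\rangle+\langle u\times f,\nabla\varphi\rangle\Big)dt. \tag{1.5}$$
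By (1.4), it depends continuously on $(u,p,f)$ in these spaces. The analogy with the theorem of Giri, Kwon and Novack [GKN1] suggests the following statement.

**Conjecture ($L^3$-based strong Onsager conjecture for helicity).** *Let $f=0$.*

*(a)* **(Conservation)** *If $\beta>2/3$, every weak solution in $C^0_tB^\beta_{3,\infty}$ has $D_H=0$.*

*(b)* **(Dissipation)** *If $1/2<\beta<2/3$, some weak solution in $C^0_tB^\beta_{3,\infty}$ has $D_H\ge0$ and $D_H\neq0$.*

Part (a) is known, and its proof applies to all subcritical forces (Proposition A.1). We prove part (b) in this class of forces, over the full range of exponents.

**Theorem 1.1 (Dissipation and local helicity inequality).** *Let $\beta\in(1/2,2/3)$ and $T>0$. There are $\gamma>1-\beta$ and a continuous weak solution of (1.1) with*
$$u,p\in C^0([0,T];B^\beta_{3,\infty}),\qquad u\in L^\infty_tC^{1/2},\qquad f\in C^0([0,T];B^\gamma_{3/2,\infty}),$$
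*such that:*

1. *the local energy equality $\partial_t\frac{|u|^2}2+\operatorname{div}\big((\frac{|u|^2}2+p)u\big)=f\cdot u$ holds;*
2. *$D_H$ is a nonnegative measure;*
3. *$H(u(0))>0$, $u(T)=0$, and the mass of $D_H$ is at least $\frac12H(u(0))$.*

Since $B^\beta_{3,\infty}\subset H^{1/2}$, the helicity here is the classical one, and it is continuous in time. The next theorem treats (F2), together with the Navier–Stokes equations
$$\partial_tu^\nu+\operatorname{div}(u^\nu\otimes u^\nu)+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\qquad\operatorname{div}u^\nu=0. \tag{1.6}$$

**Theorem 1.2 (Small forces and the inviscid limit).** *There is a constant $C$ with the following property. For every $\delta>0$, (1.1) has a weak solution on $[0,2]$, smooth for $t\ne1$, with*
$$\|u\|_{L^\infty_tH^{1/2}}\le C,\qquad u\in L^3_tC^\beta\ \text{ for all }\beta<2/3,\qquad \|f\|_{L^1_tH^{1/2}}\le\delta,$$
$$H(u(0))=1,\qquad \int_0^2\langle f,\omega\rangle\,dt=0,\qquad u(t)=0\ \text{ for }t\ge1.$$
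*Moreover, for all small $\nu$ there are smooth solutions of (1.6) with datum $u(0)$, bounded uniformly in $L^\infty_tH^{1/2}\cap L^3_tC^\beta$ for each $\beta<2/3$. As $\nu\to0$, we have $u^\nu\to u$ uniformly, $f^\nu\to f$ in $L^1_tH^{1/2}$, and*
$$\nu\int_0^2\|\nabla u^\nu\|_{L^2}^2\,dt\to0,\qquad 2\nu\langle\nabla u^\nu,\nabla\omega^\nu\rangle\,dt\rightharpoonup\delta_{t=1}.$$

We are not able to remove the force from these two theorems, so **part (b) with $f=0$ remains open**. For unforced flows we prove a weaker statement, which still lies above the Onsager exponent $1/3$.

**Theorem 1.3 (Helicity flux without forcing).** *There are $c>0$ and a weak solution of (1.1) with $f=0$, belonging to $C^0_tC^\alpha$ for every $\alpha<1/2$, such that*
$$\lim_{\ell\to0}H(u(t)*\rho_\ell)=c\cos t$$
*for every $t$ and every radial $\rho\in C_c^\infty(\mathbb R^3)$ with integral one.*

### 1.1 Mathematical and physical background

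Helicity was introduced by Moreau [Mor] and Moffatt [Mof], and it measures the linking of vortex lines. A cascade with constant helicity flux and no energy flux was proposed in [BFLLM]. Its energy spectrum $k^{-7/3}$ corresponds to velocity increments of size $\ell^{2/3}$.

Chae [Ch] and Cheskidov, Constantin, Friedlander and Shvydkoy [CCFS] proved conservation above this regularity, the latter in $L^\infty_tH^{1/2}\cap L^3_tB^{2/3}_{3,c(\mathbb N)}$. Further criteria and local balances appear in [DeR, BT]. All of these rest on commutator estimates, which do not always find the true threshold. For example, Huysmans [Hu] recently lowered the classical condition for conservation of the two-dimensional Casimirs to the spatial exponent for energy. He asked whether the thresholds for different conservation laws coincide more generally. With subcritical forcing, Theorems 1.1 and 1.2 show that those for energy and helicity do not.

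For energy, the exponent $1/3$ of [CET] was shown to be sharp by Isett [Is], and for solutions with the local energy inequality in [GKN1]. The closest earlier work on helicity is [GKN2]. It constructs unforced solutions with almost $1/3$ of a derivative in $L^3$ and prescribes their energy and a generalized helicity. We do not claim that the limit in Theorem 1.3 agrees with that notion. We know of no earlier example with more than $1/3$ of a derivative in $L^3$ that violates the helicity balance, whether the force is zero or subcritical. The schemes in these papers cannot produce one, since they rely on a flux of energy to infinite frequency.

Our forced formulation follows the work on anomalous energy dissipation in [BDL, BCCDS]; see also [CP]. Those examples mix one passive velocity component, whose amplitude does not decay. A helicity cascade at our regularity requires both transverse components of a wave to decay.

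### 1.2 Blueprint for a helicity cascade

A Beltrami wave with frequency $\lambda$ and amplitude $\lambda^{-1/2}$ has unit helicity. Compress it by a factor $4$ along its wavevector, and stretch it by a factor $2$ in both other directions. The result is the same wave at frequency $4\lambda$. Its helicity is unchanged, while three quarters of its energy passes to the straining flow.

Suppose this is done in time $\tau$ by a flow of frequency $\mu\ll\lambda$. That flow has speed $(\mu\tau)^{-1}$, so switching it on costs $\mu^{-1/2}\tau^{-1}$ in $L^1_tH^{1/2}$. The wave must be cut off where the strain is not uniform, and its resulting self-interaction costs about $\mu\tau\lambda^{-1/2}$. Both costs are small when
$$\mu^{-1/2}\ll\tau\ll\lambda^{1/2}\mu^{-1}.$$
This window is open as soon as $\mu\ll\lambda$, so $\tau$ can be taken close to $\lambda^{-1/2}$. One step then contributes about $\lambda^{3\beta-2}$ to $\int\|u\|_{C^\beta}^3dt$, which gives the exponent $2/3$.

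We realize the strain by four sawtooth shears. Each maps a plane wave exactly to another plane wave outside thin layers, so no geometric distortion accumulates. To obtain bounds that are uniform in time, we treat only one slab of measure about $\tau$ at a time at each frequency.

The evolution of a plane wave in a linear flow is classical [Ke, CC]. Such waves are used in the forced blow-up construction of Córdoba and Martínez-Zoroa [CMZ]. Alternating piecewise linear shears are familiar from scalar mixing [DEIJ].

### 1.3 Organization

Section 2 states the inductive proposition and deduces Theorems 1.1 and 1.2. Section 3 proves the proposition. Section 4 proves Theorem 1.3 and is independent of the rest. The appendix gives the conservation statement.

## 2 Inductive proposition and proofs of the main theorems

### 2.1 Notation and parameters

We write $F=O(a;\Lambda)$ if $|\nabla^jF|\le C_ja\Lambda^j$ for all $j\ge0$, uniformly in time, with absolute constants $C_j$. Let $X^{s,r}$ denote $B^s_{r,\infty}$. When $(s,r)=(1/2,2)$, it may also denote $H^{1/2}$. For $0<s<1$, interpolation between $L^r$ and $W^{1,r}$ gives
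$$F=O(a;\Lambda),\ \Lambda\ge1\quad\Longrightarrow\quad\|F\|_{X^{s,r}}\lesssim a\Lambda^s|\operatorname{supp}F|^{1/r}. \tag{2.1}$$

A *Beltrami wave of frequency* $\lambda\in\mathbb N$ is a field
$$B=\lambda^{-1/2}\big(n\cos\phi-(e\times n)\sin\phi\big),\qquad\phi=\lambda e\cdot x+\phi_0,$$
where $e\perp n$ belong to $\{\pm e_1,\pm e_2,\pm e_3\}$. It satisfies $\operatorname{curl}B=\lambda B$, $B\cdot\nabla B=0$ and $B\cdot\operatorname{curl}B=1$. For a cutoff $\Theta$ we set
$$B[\Theta]=\lambda^{-1}\operatorname{curl}(\Theta B).$$

A step of the construction depends on a power of two $\lambda$ and a number $\eta\in(0,1/10]$ with $\eta^{14}\lambda\ge1$. Its duration is
$$\tau=\eta^{-11}\lambda^{-1/2}. \tag{2.2}$$
If $\Theta=O(1;\eta^{14}\lambda)$, expanding the curls gives
$$\big|B[\Theta]\cdot\operatorname{curl}B[\Theta]-\Theta^2\big|\lesssim\eta^{14}\,\mathbf 1_{\operatorname{supp}\Theta}. \tag{2.3}$$

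A *slab* is a set $\Sigma=J\times\mathbb T^2$, where $J$ is an interval or all of $\mathbb T$.

### 2.2 The inductive proposition

**Proposition 2.1 (One step of the cascade).** *Let $\lambda,\eta,\tau$ be as above, and let $\Sigma$ be a slab with $|\Sigma|\ge(\eta^{14}\lambda)^{-1}$. Let $\Theta,\Theta^+,\widetilde\Theta=O(1;\eta^{14}\lambda)$ be supported in $\Sigma$, with*
$$\widetilde\Theta=1\text{ near }\operatorname{supp}\Theta,\qquad|\operatorname{supp}(\Theta-\Theta^+)|\lesssim\eta|\Sigma|.$$
*For every Beltrami wave $B$ of frequency $\lambda$, there are a Beltrami wave $B^+$ of frequency $4\lambda$ and a smooth solution $(u,p,f)$ of (1.1) on $[0,\tau]$, supported in $\Sigma$, with the following properties.*

*Near $t=0$ we have $u=B[\Theta]$, and near $t=\tau$ we have $u=B^+[\Theta^+]$. Near both times, $p=0$ and $f=u\cdot\nabla u$. For $1/3\le s<1$, $1\le r\le\infty$ and $j\ge1$, uniformly in time,*
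$$\|u\|_{X^{s,r}}+\|p\|_{X^{s,r}}\lesssim\lambda^{s-1/2}|\Sigma|^{1/r},\qquad\|f\|_{X^{s,r}}\lesssim\eta^{11+1/r}\lambda^s|\Sigma|^{1/r}, \tag{2.4}$$
$$\|u\|_\infty+\|p\|_\infty+\|f\|_\infty\lesssim\eta^5,\qquad\|\nabla^ju\|_\infty\lesssim\lambda^{j-1/2}. \tag{2.5}$$

In particular, (1.4), (2.2) and (2.4) give
$$\|f\|_{H^{1/2}}\lesssim\eta^{1/2}\tau^{-1}|\Sigma|^{1/2},\qquad|\langle f,\omega\rangle|\lesssim\eta^{1/2}\tau^{-1}|\Sigma|. \tag{2.6}$$

### 2.3 Proof of Theorem 1.1

`Step 1: Parameters and slabs.` Set
$$\varepsilon=\tfrac14\big(\tfrac23-\beta\big)\in\big(0,\tfrac1{24}\big),\qquad\gamma=\tfrac13+\tfrac{25}6\varepsilon,$$
so that $\beta+\gamma=1+\varepsilon/6$. For $q\ge q_0$, with $q_0$ large, put
$$\lambda_q=4^q,\qquad\eta_q=\lambda_q^{-\varepsilon},\qquad\tau_q=\lambda_q^{-1/2+11\varepsilon}.$$
Let $\sigma_q$ be the power of two with $q^2\tau_q\le\sigma_q<2q^2\tau_q$. The ratio of consecutive values of $q^2\tau_q$ lies in $(1/2,1)$, so $\sigma_q/\sigma_{q+1}\in\{1,2\}$.

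Fix a slab of measure $\sigma_{q_0}$, and let $\mathcal S_q$ be its partition into slabs of measure $\sigma_q$. We regard slabs of different levels as distinct objects, even if they agree as sets. They form a tree in which each slab has one or two children.

For $\Sigma\in\mathcal S_q$, choose cutoffs depending on $x_1$, with values in $[0,1]$ and support in the interior of $\Sigma$, as follows:

- $\Theta_\Sigma$ vanishes within distance $2\eta_q\sigma_q$ of $\partial\Sigma$, and equals one at distance greater than $3\eta_q\sigma_q$;
- $\widetilde\Theta_\Sigma$ equals one at distance greater than $\eta_q\sigma_q$ from $\partial\Sigma$;
- $\Theta_\Sigma^+$ is the sum of $\Theta_{\Sigma'}$ over the children $\Sigma'$ of $\Sigma$.

All three can be taken to be $O(1;(\eta_q\sigma_q)^{-1})$. Since
$$(\eta_q\sigma_q)^{-1}\le\lambda_q^{1/2-10\varepsilon}\le\lambda_q^{1-14\varepsilon}=\eta_q^{14}\lambda_q,$$
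the hypotheses of Proposition 2.1 hold. Assign a Beltrami wave of frequency $\lambda_{q_0}$ to the root. Given $B_\Sigma$, apply the proposition and assign $B_\Sigma^+$ to the children of $\Sigma$.

`Step 2: The schedule.` Define
$$T_q=\sigma_q\sum_{m\ge q}\frac{\tau_m}{\sigma_m}\le\sigma_q,\qquad\text{so that}\qquad T_q=\tau_q+\frac{\sigma_q}{\sigma_{q+1}}T_{q+1}.$$
Each $\Sigma\in\mathcal S_q$ receives a window $[t_\Sigma,t_\Sigma+T_q)$. The window of the root starts at $0$, and the windows of the children of $\Sigma$ tile $[t_\Sigma+\tau_q,t_\Sigma+T_q)$. For these children put $a_{\Sigma'}=t_\Sigma+\tau_q$. For the root put $a_\Sigma=0$.

We say that $\Sigma$ is *occupied* during $[a_\Sigma,t_\Sigma+\tau_q)$. On $[t_\Sigma,t_\Sigma+\tau_q)$, let $(u_\Sigma,p_\Sigma,f_\Sigma)$ be the time translate of the solution from Proposition 2.1. On $[a_\Sigma,t_\Sigma]$, let it be constant in time. This is still a solution, because $f=u\cdot\nabla u$ at the start of the step. At all other times let it be zero.

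A slab is occupied only after its ancestors have ceased to be. Hence slabs occupied at the same time have disjoint interiors. A slab other than the root is occupied only during its parent's window, and windows of the same level are disjoint. Hence at most two slabs of each level are occupied at any time.

`Step 3: Convergence.` Let $(u^N,p^N,f^N)$ be the sum of these triples over all slabs of level less than $N$. For $\Sigma\in\mathcal S_q$, (2.4) gives
$$\|u_\Sigma\|_{B^\beta_{3,\infty}}+\|p_\Sigma\|_{B^\beta_{3,\infty}}\lesssim\lambda_q^{\beta-1/2}\sigma_q^{1/3}\lesssim q^{2/3}\lambda_q^{-\varepsilon/3},$$
$$\|f_\Sigma\|_{B^\gamma_{3/2,\infty}}\lesssim\eta_q^{35/3}\lambda_q^\gamma\sigma_q^{2/3}\lesssim q^{4/3}\lambda_q^{-\varepsilon/6}.$$
By Step 2 and (2.5), the sums converge in these norms and in $C^0$, uniformly on $[0,T_{q_0}]$. Call the limit $(u,p,f)$. At each time, $u$ is a sum of fields with disjoint supports and uniformly bounded $C^{1/2}$ norms. Therefore $u\in L^\infty_tC^{1/2}$.

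When a slab finishes its step, its triple equals the sum of the initial triples of its children. The only jumps of the $N$th sum therefore occur at the times $a_\Sigma$ with $\Sigma\in\mathcal S_N$, when the fields $v_\Sigma=B_\Sigma[\Theta_\Sigma]$ are deleted. These jumps tend to zero in the norms above, so the limit is continuous in time in those norms. Also $u(T_{q_0})=0$.

Between jumps, the $N$th sum is a smooth solution. Thus
$$\partial_tu^N+\operatorname{div}(u^N\otimes u^N)+\nabla p^N=f^N-\sum_{\Sigma\in\mathcal S_N}\delta_{t=a_\Sigma}\,v_\Sigma.$$
The last term has total variation $O(\lambda_N^{-1/2})$, so the limit solves (1.1). The corresponding term in the local energy balance is $\frac12\sum\delta_{t=a_\Sigma}|v_\Sigma|^2$, which has mass $O(\lambda_N^{-1})$. This proves item 1.

`Step 4: The helicity defect.` By (1.2), the defect of the $N$th sum is
$$D^N_H=\sum_{\Sigma\in\mathcal S_N}\delta_{t=a_\Sigma}\,v_\Sigma\cdot\operatorname{curl}v_\Sigma.$$
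By (2.3), its negative part has mass $O(\eta_N^{14})$. Step 3 and (1.5) give $D_H^N\to D_H$ as distributions. Hence $D_H\ge0$, which is item 2.

Test (1.5) with functions of time alone, and use the continuity of $H(u(t))$. This gives
$$D_H\big(\mathbb T^3\times(0,T_{q_0})\big)=H(u(0))+2\int_0^{T_{q_0}}\langle f,\omega\rangle\,dt.$$
By (2.3), $H(u(0))=\sigma_{q_0}(1+O(\eta_{q_0}))$. By (2.6) and Step 2,
$$\int_0^{T_{q_0}}|\langle f,\omega\rangle|\,dt\lesssim\sigma_{q_0}\sum_{q\ge q_0}q^2\eta_q^{1/2}.$$
Item 3 follows when $q_0$ is large. Finally, the scaling $(\Lambda u,\Lambda^2p,\Lambda^2f)(x,\Lambda t)$ with $\Lambda=T_{q_0}/T$ gives the prescribed time interval. ∎

### 2.4 Proof of Theorem 1.2

`Step 1: The Euler solution.` Now take
$$\lambda_q=4^q,\qquad\eta_q=q^{-4},\qquad\tau_q=q^{44}2^{-q},\qquad t_q=1-\sum_{m\ge q}\tau_m.$$
Choose $q_0$ so large that $t_{q_0}>0$ and $\eta_q^{14}\lambda_q\ge1$ for $q\ge q_0$. On $[0,t_{q_0}]$, let $u$ be a Beltrami wave $B_{q_0}$ of frequency $\lambda_{q_0}$, with $p=f=0$. On $[t_q,t_{q+1}]$, use Proposition 2.1 with $\Sigma=\mathbb T^3$ and all cutoffs equal to one, passing from $B_q$ to $B_{q+1}=B_q^+$. Set the triple equal to zero for $t\ge1$. By (2.5), this is a continuous weak solution, and it is smooth for $t\neq1$.

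For $1/3\le\beta<2/3$, (2.4) and (2.6) give
$$\|u\|_{L^\infty_tH^{1/2}}\lesssim1,\qquad\int_{t_q}^{t_{q+1}}\|u\|^3_{C^\beta}\,dt\lesssim q^{44}\lambda_q^{3\beta-2},\qquad\int_{t_q}^{t_{q+1}}\|f\|_{H^{1/2}}\,dt\lesssim q^{-2}. \tag{2.7}$$
The last two bounds are summable, and $\|f\|_{L^1_tH^{1/2}}\le\delta$ for large $q_0$. Since $H(u(t_q))=1$ for every $q$, (1.3) on $[0,t_q]$ and dominated convergence give $\int_0^1\langle f,\omega\rangle\,dt=0$.

`Step 2: The viscous solutions.` For small $\nu$, let $N>q_0$ be the largest integer with $\nu\lambda_N^2\tau_N\le1/N$. Then $N\to\infty$ as $\nu\to0$, and maximality gives
$$(\nu\lambda_N^2)^{-1}\lesssim N\tau_N. \tag{2.8}$$
On $[0,t_N]$ set $(u^\nu,p^\nu,f^\nu)=(u,p,f-\nu\Delta u)$. Choose a smooth function $\varsigma$ with values in $[0,1]$ that vanishes near $t_N$ and equals one for $t\ge t_N+\tau_N$. For $t\ge t_N$ set
$$m(t)=\exp\Big(-\nu\lambda_N^2\int_{t_N}^t\varsigma\Big),\qquad u^\nu=mB_N,\qquad p^\nu=0,\qquad f^\nu=\nu\lambda_N^2(1-\varsigma)\,mB_N.$$
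The two definitions join smoothly and solve (1.6). By (2.5), $u^\nu\to u$ uniformly. By (2.5) and (2.7),
$$\|f^\nu-f\|_{L^1_tH^{1/2}}\lesssim\nu\lambda_{q_0}^2+\nu\sum_{q=q_0}^N\lambda_q^2\tau_q+\sum_{q\ge N}q^{-2}\lesssim\nu\lambda_{q_0}^2+\frac1N. \tag{2.9}$$
The uniform bound in $L^\infty_tH^{1/2}$ follows from (2.7) and $m\le1$. The uniform bound in $L^3_tC^\beta$ follows from (2.7) and (2.8), because
$$\int_{t_N}^2\|u^\nu\|_{C^\beta}^3\,dt\lesssim\lambda_N^{3\beta-3/2}N\tau_N=N^{45}\lambda_N^{3\beta-2}.$$

`Step 3: Dissipation.` On $[0,t_N]$, the integrals of $\nu\|\nabla u^\nu\|_{L^2}^2$ and $\nu|\langle\nabla u^\nu,\nabla\omega^\nu\rangle|$ are bounded by the right side of (2.9), by (2.5). For $t\ge t_N$,
$$\nu\|\nabla u^\nu\|_{L^2}^2=\nu\lambda_Nm^2,\qquad2\nu\langle\nabla u^\nu,\nabla\omega^\nu\rangle=-(m^2)'+2\nu\lambda_N^2(1-\varsigma)m^2.$$
The first quantity has integral $O(\lambda_N^{-1})$. The final term has integral $O(1/N)$. Since $t_N\to1$ and $\nu\lambda_N^2\to\infty$, the measures $-(m^2)'\,dt$ converge to $\delta_{t=1}$. ∎

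## 3 Proof of the inductive proposition

Throughout this section, $\mu$ is the power of two with $\eta^{13}\lambda\le\mu<2\eta^{13}\lambda$. It divides $\lambda$, and
$$\mu/\eta\approx\eta^{12}\lambda,\qquad(\mu\tau)^{-1}\approx\eta^{-2}\lambda^{-1/2},\qquad\lambda^{-1/2}\tau^{-1}=\eta^{11}. \tag{3.1}$$

### 3.1 Localized plane waves

Let $n$ be a unit vector. Let $\kappa\perp n$ satisfy $\lambda\le|\kappa|\le5\lambda$, and let $\frac12\lambda^{-1/2}\le\theta\le\lambda^{-1/2}$. Write $\kappa^\perp=\kappa\times n$. For a phase $\phi$, define
$$W=\theta n\cos\phi-\frac{\kappa^\perp}{\theta|\kappa|^2}\sin\phi,\qquad Z=\frac{n}{\theta|\kappa|^2}\cos\phi-\frac{\theta\kappa^\perp}{|\kappa|^2}\sin\phi. \tag{3.2}$$
We call $n$ the *axis* of the wave. On any open set where $\nabla\phi=\kappa$,
$$\operatorname{curl}Z=W,\qquad W\cdot\nabla W=0,\qquad W=O(\lambda^{-1/2};\lambda),\qquad Z=O(\lambda^{-3/2};\lambda).$$
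There we also have $Z=|\kappa|^{-2}\operatorname{curl}W$. Thus $Z$ does not depend on how $W$ is written in the form (3.2).

**Lemma 3.1 (Self-interaction).** *Let $A=O(1;\eta^{12}\lambda)$, and suppose that $\nabla\phi=\kappa$ near $\operatorname{supp}A$. Then $w=\operatorname{curl}(AZ)$ satisfies $w=O(\lambda^{-1/2};\lambda)$ and $w\cdot\nabla w=O(\eta^{12};\lambda)$.*

*Proof.* Write $w=AW+w_c$, where $w_c=\nabla A\times Z=O(\eta^{12}\lambda^{-1/2};\lambda)$. Since $W\cdot\nabla W=0$,
$$w\cdot\nabla w=A(W\cdot\nabla A)W+AW\cdot\nabla w_c+w_c\cdot\nabla w.$$
Each term is $O(\eta^{12};\lambda)$. ∎

### 3.2 Sawtooth shears

Choose smooth $2\pi$-periodic functions $S,\chi=O(1;\eta^{-1})$ such that:

- $S$ is odd, and $S(y)=y$ for $|y|\le\pi-\eta$;
- $\chi(y)=1$ for $|y|\le\pi-3\eta$, and $\chi(y)=0$ for $\pi-2\eta\le|y|\le\pi$.

The primitive $P(y)=\int_0^yS$ is periodic and is also $O(1;\eta^{-1})$. For a signed coordinate vector $\zeta$, put
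$$A_\zeta(x)=\Theta(x)\,\chi(\mu\zeta\cdot x)=O(1;\eta^{12}\lambda).$$
The slab $\Sigma$ has width at least $2\pi/\mu$. Hence, for every choice of $\zeta$,
$$|\operatorname{supp}(A_\zeta-\Theta)|\lesssim\eta|\Sigma|. \tag{3.3}$$

**Lemma 3.2 (Shearing a plane wave).** *Let $\xi,\zeta,n$ be orthogonal signed coordinate vectors. Let $\kappa_0,\kappa_1\in\lambda\mathbb Z^3$ be orthogonal to $n$, with*
$$|\kappa_0|,|\kappa_1|\le5\lambda,\qquad\kappa_0\cdot\xi\ne0,\qquad\kappa_1-\kappa_0\parallel\zeta.$$
*Let $Z_i$ be given by (3.2) with axis $n$, wavevector $\kappa_i$, phase $\kappa_i\cdot x+\phi_0$, and a common $\theta$.*

*Then there is a smooth solution $u=b+w$ of (1.1) on $[0,\tau/9]$, with $(u,p,f)$ supported in $\Sigma$, which equals $\operatorname{curl}(A_\zeta Z_0)$ near the initial time and $\operatorname{curl}(A_\zeta Z_1)$ near the final time. The pressure vanishes near both times, and*
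$$b=O(\eta^{-2}\lambda^{-1/2};\eta^{12}\lambda),\qquad w,p=O(\lambda^{-1/2};\lambda),\qquad f=O(\eta^8;\eta^{12}\lambda)+O(\eta^{12};\lambda). \tag{3.4}$$

*Proof.* `Step 1: The shear.` Write $\kappa_1=\kappa_0-g_*(\kappa_0\cdot\xi)\zeta$, where $|g_*|\le10$. Let $g(t)$ go monotonically from $0$ to $g_*$, be constant near the endpoints, and satisfy $|\dot g|\lesssim\tau^{-1}$ and $|\ddot g|\lesssim\tau^{-2}$. Set
$$b=\dot g\,\operatorname{curl}\big(\mu^{-2}\,\widetilde\Theta\,P(\mu\zeta\cdot x)\,\xi\times\zeta\big).$$
By (3.1), $b$ obeys the bound in (3.4), and
$$\partial_tb=O(\eta^9;\eta^{12}\lambda),\qquad b\cdot\nabla b=O(\eta^8;\eta^{12}\lambda). \tag{3.5}$$
Write $A=A_\zeta$. Near $\operatorname{supp}A$ we have $\widetilde\Theta=1$ and $S'=1$. There,
$$b=\dot g\,\mu^{-1}S(\mu\zeta\cdot x)\,\xi,\qquad v\cdot\nabla b=\dot g\,(v\cdot\zeta)\,\xi\quad\text{for every vector }v. \tag{3.6}$$

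`Step 2: The wave.` Let $D_t=\partial_t+b\cdot\nabla$, and define
$$\kappa(t)=\kappa_0-g(t)(\kappa_0\cdot\xi)\zeta,\qquad\phi=\kappa_0\cdot x+\phi_0-g(t)(\kappa_0\cdot\xi)\,\mu^{-1}S(\mu\zeta\cdot x).$$
Since $\kappa\cdot\xi=\kappa_0\cdot\xi$ is a nonzero multiple of $\lambda$, we have $\lambda\le|\kappa|\le5\lambda$. Near $\operatorname{supp}A$, (3.6) gives $D_t\phi=0$, and also $\nabla\phi=\kappa(t)$. Define $W,Z$ by (3.2), and set $w=\operatorname{curl}(AZ)$.

Initially $Z=Z_0$. To identify the final state, consider a layer on which $S(y)=y-2\pi j$. When $g=g_*$,
$$\phi=\kappa_1\cdot x+\phi_0+2\pi j\,\frac{g_*(\kappa_0\cdot\xi)}\mu.$$
The fraction is an integer, because $|g_*(\kappa_0\cdot\xi)|=|\kappa_1-\kappa_0|$ is a multiple of $\lambda$. The phases of all the layers therefore agree modulo $2\pi$, and $AZ=AZ_1$.

`Step 3: The pressure.` Put $a=-\theta^{-1}|\kappa|^{-2}\kappa^\perp$, so that $W=\theta n\cos\phi+a\sin\phi$. Near $\operatorname{supp}A$,
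$$D_tW+W\cdot\nabla b=\big(\dot a+\dot g\,(a\cdot\zeta)\xi\big)\sin\phi.$$
The vector in parentheses is orthogonal to $n$. We check that it is also orthogonal to $\kappa^\perp$. Differentiating $a\cdot\kappa^\perp=-\theta^{-1}$ gives
$$\dot a\cdot\kappa^\perp=\frac{\kappa\cdot\dot\kappa}{\theta|\kappa|^2}=-\dot g\,\frac{(\kappa\cdot\xi)(\kappa\cdot\zeta)}{\theta|\kappa|^2}.$$
Since $(\kappa^\perp\cdot\xi)(\kappa^\perp\cdot\zeta)=-(\kappa\cdot\xi)(\kappa\cdot\zeta)$, this cancels $\dot g\,(a\cdot\zeta)(\xi\cdot\kappa^\perp)$.

The vector therefore equals $\varpi(t)\kappa(t)$, with $|\varpi|\lesssim\tau^{-1}\lambda^{-3/2}=\eta^{11}\lambda^{-1}$. Set $p=A\varpi\cos\phi$.

`Step 4: Error estimates.` With $w_c=\nabla A\times Z$, Step 3 gives
$$D_tw+w\cdot\nabla b+\nabla p=(D_tA)W+\varpi\cos\phi\,\nabla A+D_tw_c+w_c\cdot\nabla b. \tag{3.7}$$
The shear does not move $\chi(\mu\zeta\cdot x)$. Hence
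$$D_tA=\chi\,b\cdot\nabla\Theta=O(\eta\tau^{-1};\eta^{12}\lambda),$$
and the first term on the right of (3.7) is $O(\eta^{12};\lambda)$. Near $\operatorname{supp}A$ we also have
$$D_t\nabla A=\nabla D_tA-\dot g\,(\xi\cdot\nabla A)\zeta=O(\eta^{12}\lambda\tau^{-1};\lambda),\qquad D_tZ=O(\lambda^{-3/2}\tau^{-1};\lambda).$$
Together with (3.1) and (3.6), these show that the other three terms are $O(\eta^{23};\lambda)$.

Finally, define
$$f=(\partial_tb+b\cdot\nabla b)+(D_tw+w\cdot\nabla b+\nabla p)+w\cdot\nabla w.$$
Then $b+w$ solves (1.1). The bound on $f$ follows from (3.5), (3.7) and Lemma 3.1. ∎

### 3.3 Four shears and the conclusion

*Proof of Proposition 2.1.* `Step 1: From $B$ to $B^+$.` The wave $B$ has the form (3.2), with axis $n$, wavevector $\lambda e$ and $\theta=\lambda^{-1/2}$. Choose a signed coordinate vector $e'$ orthogonal to $e$ and $n$, and put $n'=n\times e'$. We apply Lemma 3.2 four times, with the following data.

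| Shear | Axis | $\theta$ | $\kappa_0\to\kappa_1$ | $\xi$ | $\zeta$ |
|---|---|---|---|---|---|
| 1 | $n$ | $\lambda^{-1/2}$ | $\lambda e\to\lambda e+2\lambda e'$ | $e$ | $e'$ |
| 2 | $n$ | $\lambda^{-1/2}$ | $\lambda e+2\lambda e'\to2\lambda e'$ | $e'$ | $e$ |
| 3 | $n'$ | $\frac12\lambda^{-1/2}$ | $2\lambda e'\to2\lambda e'+4\lambda n$ | $e'$ | $n$ |
| 4 | $n'$ | $\frac12\lambda^{-1/2}$ | $2\lambda e'+4\lambda n\to4\lambda n$ | $n$ | $e'$ |

The change of axis after the second shear is only a change of description. Indeed, with $\phi'=\phi-\pi/2$, the plane wave at that moment is
$$\lambda^{-1/2}n\cos\phi+\tfrac12\lambda^{-1/2}n'\sin\phi=\tfrac12\lambda^{-1/2}n'\cos\phi'-\lambda^{-1/2}n\sin\phi'.$$
Since $e'\times n'=n$, the right side is (3.2) with axis $n'$, wavevector $2\lambda e'$ and $\theta=\frac12\lambda^{-1/2}$.

After the fourth shear, $\kappa=4\lambda n$ and $\theta=(4\lambda)^{-1/2}$. The plane wave is then a Beltrami wave $B^+$ of frequency $4\lambda$, and its potential is $Z=B^+/(4\lambda)$.

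`Step 2: Changing the envelope.` Before, between and after the shears, we make the five changes
$$\Theta\to A_{e'}\to A_e\to A_n\to A_{e'}\to\Theta^+,$$
each in time $\tau/9$. Let $Z$ be the potential of the current plane wave. To pass from $A^0$ to $A^1$, set
$$u=\operatorname{curl}\Big(\big((1-\varsigma)A^0+\varsigma A^1\big)Z\Big),\qquad p=0,\qquad f=\partial_tu+u\cdot\nabla u.$$
Here $\varsigma(t)$ increases from $0$ to $1$, is constant near the endpoints, and satisfies $|\dot\varsigma|\lesssim\tau^{-1}$.

By Lemma 3.1, $u\cdot\nabla u=O(\eta^{12};\lambda)$. Moreover $\partial_tu=O(\eta^{11};\lambda)$. By (3.3) and the hypothesis on $\Theta^+$, the support of $\partial_tu$ has measure $\lesssim\eta|\Sigma|$. The nine pieces join smoothly and have the required endpoint values.

`Step 3: Norms.` At every time, $f$ is a sum of terms of three types:

- $O(\eta^8;\eta^{12}\lambda)$, supported in $\Sigma$;
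- $O(\eta^{12};\lambda)$, supported in $\Sigma$;
- $O(\eta^{11};\lambda)$, supported in a set of measure $\lesssim\eta|\Sigma|$.

By (2.1) and (3.4),
$$\|f\|_{X^{s,r}}\lesssim\big(\eta^{8+12s}+\eta^{12}+\eta^{11+1/r}\big)\lambda^s|\Sigma|^{1/r},$$
$$\|u\|_{X^{s,r}}+\|p\|_{X^{s,r}}\lesssim\big(\eta^{12s-2}+1\big)\lambda^{s-1/2}|\Sigma|^{1/r}.$$
For $s\ge1/3$ these bounds give (2.4). The same pointwise bounds give (2.5), since $\lambda^{-1/2}\le\eta^7$. ∎

## 4 Helicity flux without forcing

To prove Theorem 1.3, we let rows of vertical jets slide past rows of stationary vortices. Crouseilles and Faou [CF] used a related gluing of radial vortices and shears to construct quasi-periodic flows.

`Step 1: Construction.` Let $\Psi_0\ge0$ be a nonzero smooth function on $\mathbb R^2$, radial about $(0,1)$ and supported within distance $1/2$ of that point. Let $\Psi$ be its $2\pi$-periodization. Choose smooth $2\pi$-periodic functions $a$ and $U$ such that, modulo $2\pi$:

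- $a\ge0$ is nonzero and supported in $(3,4)$;
- $U$ is supported in $(2,5)$ and equals one on $[3,4]$.

For $q\ge q_0$ put
$$\lambda_q=\lfloor e^{\sqrt q}\rfloor,\qquad\sigma_q=\frac{\lfloor\lambda_q/q^2\rfloor}{\lambda_q},\qquad d_q=\log\frac{\lambda_{q+1}}{\lambda_q},\qquad A_q^2=\frac{d_q}{\sigma_q}\approx q^{3/2}.$$
Consider the strips $b_q\le x_2\le b_q+2\pi\sigma_q$, where $b_{q_0}=0$ and $b_{q+1}=b_q+2\pi\sigma_q+q^{-2}$. For large $q_0$ they all lie in $0\le x_2\le1$. On the $q$th strip, write $y=\lambda_q(x_1,x_2-b_q)$ and set
$$v_q=A_q\lambda_q^{-1/2}(\nabla^\perp\Psi)(y)+\lambda_q^{-1}U(y_2)e_1,\qquad\vartheta_q=A_q\lambda_q^{-1/2}a(y_2)\cos(y_1-t).$$
Extend $u_q=(v_q,\vartheta_q)$ by zero. It is smooth, because the strip contains a whole number of periods.

The field $v_q$ is a steady planar Euler flow, being a sum of radial vortices and shears with disjoint supports. It equals $\lambda_q^{-1}e_1$ on $\operatorname{supp}\vartheta_q$, so it transports $\vartheta_q$. Hence each finite sum of the $u_q$ solves the unforced Euler equations. The series $u=\sum u_q$ converges in $C^0_tC^\alpha$ for every $\alpha<1/2$, and so $u$ is a weak solution.

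`Step 2: Reduction to a Riemann sum.` Let $K(x_1,x_2)=\int\rho*\rho\,dx_3$ and $K_r=r^{-2}K(\cdot/r)$. This kernel is radial, compactly supported and has integral one. For a field $(v,\vartheta)$ independent of $x_3$,
$$H\big((v,\vartheta)*\rho_\ell\big)=2\langle K_\ell*\operatorname{curl}v,\vartheta\rangle.$$

The sum of the $u_q$ with $q>\ell^{-1/4}$ is smaller in $L^\infty$ than any power of $\ell$, so it can be discarded. The remaining strips are at least $\ell^{1/2}$ apart. For small $\ell$ there are therefore no cross terms.

Define
$$G(r)=\frac1{4\pi^2}\int_{[0,2\pi]^2}(K_r*\Delta\Psi)(y)\,a(y_2)\cos y_1\,dy.$$
The shear part of $v_q$ is independent of $x_1$, so it does not contribute. The function $\Psi$ is even in $y_1$, so the $\sin y_1$ part of $\vartheta_q$ does not contribute either. Replacing the vortices of the strip by their full periodic extension changes the integrand only within distance $O(\ell)$ of the edges. Thus
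$$\langle K_\ell*\operatorname{curl}v_q,\vartheta_q\rangle=d_q\,G(\ell\lambda_q)\cos t+O(A_q^2\ell).$$
The errors sum to $O(\ell^{3/8})$ over $q\le\ell^{-1/4}$.

The function $G$ is smooth. It vanishes for small $r$, because $\Psi$ and $a$ have disjoint supports, and it decays rapidly as $r\to\infty$. Since $d_q\to0$, the Riemann sums in the variable $\log r$ converge:
$$H(u(t)*\rho_\ell)\to2\cos t\int_0^\infty G(r)\,\frac{dr}r.$$

`Step 3: The constant.` For $z\ne0$, radial symmetry gives
$$\int_0^\infty K_r(z)\,\frac{dr}r=\frac1{2\pi|z|^2},\qquad\text{and hence}\qquad\int_0^\infty\Delta K_r(z)\,\frac{dr}r=\frac2{\pi|z|^4}.$$
Moreover $\int_0^\infty|\Delta K_r(z)|\,dr/r\lesssim|z|^{-4}$. Unfolding the periodization and applying Fubini's theorem, we obtain
$$\int_0^\infty G(r)\,\frac{dr}r=\frac1{2\pi^3}\int_{\mathbb R^2}\int_{\mathbb R^2}\frac{\Psi_0(y)\,a(z_2)\cos z_1}{|y-z|^4}\,dz\,dy.$$
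This does not depend on $\rho$. With $d=|y_2-z_2|>0$,
$$\int_{\mathbb R}\frac{\cos z_1}{|y-z|^4}\,dz_1=\frac{\pi(1+d)e^{-d}}{2d^3}\cos y_1.$$
Since $|y_1|\le1/2$ on $\operatorname{supp}\Psi_0$, the constant is positive. ∎

## Appendix A Conservation above the threshold

For completeness, we include the commutator argument of [CET, Ch, CCFS] with a force.

**Proposition A.1 (Helicity balance).** *Let $u$ be a weak solution of (1.1), weakly continuous in $L^2$, with a subcritical force. Suppose that $u\in L^3_tB^s_{3,\infty}$ for some $s\in(2/3,1)$. Then (1.3) holds whenever $u(t_1),u(t_2)\in H^{1/2}$. Under the assumptions preceding (1.5), we also have $D_H=0$.*

*Proof.* Let $u_\ell$ be the spatial mollification of $u$ by an even kernel, and let $R_\ell=(u\otimes u)_\ell-u_\ell\otimes u_\ell$. Then $u_\ell$ solves (1.1) with force $f_\ell-\operatorname{div}R_\ell$. Therefore
$$H(u_\ell(t_2))-H(u_\ell(t_1))=2\int_{t_1}^{t_2}\langle f_\ell,\omega_\ell\rangle\,dt+2\int_{t_1}^{t_2}\langle R_\ell,\nabla\omega_\ell\rangle\,dt. \tag{A.1}$$
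The left side converges to that of (1.3). The first integral converges by (1.4) and dominated convergence; under (F1), we use an exponent slightly below $\beta$. Neither limit requires $s>2/3$.

The estimates of [CET] give
$$\|R_\ell\|_{L^{3/2}}\|u_\ell\|_{W^{2,3}}\lesssim\ell^{3s-2}\|u\|_{B^s_{3,\infty}}^3,$$
so the last integral in (A.1) tends to zero.

For the local statement, test (1.2) for $u_\ell$ against $\varphi$. After an integration by parts, the terms containing $R_\ell$ obey the same bound. The remaining terms converge to (1.5). ∎
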